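# The isoperimetric inequality for the first biharmonic Steklov eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the disc uniquely minimizes the first biharmonic Steklov eigenvalue $q_1$ among convex plane domains of given perimeter. This is the convex case of a conjecture of Kuttler (1972), put forward by Antunes and Gazzola. More generally, on a surface with nonnegative curvature and convex boundary, $q_1$ is at least twice the average curvature of the boundary. We also prove that $q_1$ is monotone under inclusion of convex plane domains. We disprove the second conjecture of Antunes and Gazzola, that the regular pentagon is optimal for given area, and show that every optimal domain is polygonal. In every dimension $n\ge3$, the ball fails to be optimal among convex bodies.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold with nonempty smooth boundary, or a bounded convex domain in $\mathbb R^n$. Write $\Delta=\operatorname{div}\nabla$, and let $\nu$ be the outer unit normal. The first eigenvalue of the problem
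$$\Delta^2u=0\ \text{ in }M,\qquad u=0,\quad \Delta u=q\,u_\nu\ \text{ on }\partial M$$
is
$$q_1(M)=\inf_{v\in (H^2\cap H^1_0)\setminus H^2_0}\frac{\int_M(\Delta v)^2}{\int_{\partial M}v_\nu^2}.\tag{1}$$
By Fichera's duality [Fi, BFG], it is also the best constant in the $L^2$ estimate for the Dirichlet problem:
$$q_1(M)=\inf\left\{\frac{\int_{\partial M}g^2}{\int_Mg^2}\ :\ g\in C^2(\overline M),\ \Delta g=0,\ g\not\equiv0\right\}.\tag{2}$$
A ball of radius $R$ in $\mathbb R^n$ has $q_1=n/R$. For a surface, $K$ denotes the Gauss curvature, $L$ the length of the boundary, and $\kappa$ the geodesic curvature of the boundary ($\kappa=1$ for the unit disc).

### Previous results

*Curvature bounds.* Payne [Pa] proved $q_1\ge2\min\kappa$ for convex plane domains; see [FGW] for $\mathbb R^n$. Wang and Xia [WX] proved $q_1\ge nH$ when $\mathrm{Ric}\ge0$ and the mean curvature of the boundary is at least $H>0$. Raulot and Savo [RS] obtained a sharp bound in terms of the inradius $R$ and arbitrary lower bounds for these curvatures. It improves both results, and gives $q_1\ge1/R$ for convex domains. All these estimates involve the boundary curvature only through its minimum.

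*Isoperimetric problems.* Kuttler [Ku] showed that the disc does not minimize $q_1$ for given area, and conjectured that it does for given perimeter. Bucur, Ferrero and Gazzola [BFG] disproved this with annuli; see [XYY] for annuli in higher dimensions. This left the convex case open.

Among convex domains, minimizers exist for given area [BG] and for given perimeter [AG]. Domain variations at the ball were studied in [La]. On the basis of numerical experiments, Antunes and Gazzola [AG] conjectured that, among convex plane domains,

* the disc minimizes $q_1$ for given perimeter;
* the regular pentagon minimizes $q_1$ for given area.

### New results

We prove the first conjecture and disprove the second.

**Theorem A.** *Every bounded convex domain $\Omega\subset\mathbb R^2$ satisfies*
$$q_1(\Omega)\,L(\Omega)\ge4\pi,$$
*with equality if and only if $\Omega$ is a disc.*

By (2), the inequality says that every harmonic function $g\in C^2(\overline\Omega)$ satisfies
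$$\int_\Omega g^2\le\frac{L}{4\pi}\int_{\partial\Omega}g^2 .$$
The case $g=1$ is the classical isoperimetric inequality.

Theorem A has an intrinsic form: in dimension two, the minimum in the Payne–Wang–Xia inequality can be replaced by the average.

**Theorem B.** *Let $M$ be a compact connected smooth surface with boundary, with $K\ge0$ and $\kappa\ge0$. Then*
$$q_1(M)\ge\frac2L\int_{\partial M}\kappa\,ds,$$
*with equality if and only if $M$ is a Euclidean disc.*

The eigenvalue $q_1$ is not monotone under inclusion in general, as annuli show. For convex plane domains it is.

**Theorem C.** *If $\Omega\subset\Omega'$ are bounded convex plane domains, then $q_1(\Omega)\ge q_1(\Omega')$.*

The area problem is to minimize the scale-invariant quantity $J(\Omega)=q_1(\Omega)^2|\Omega|$. By the *angle* at a boundary point of a convex domain we mean the opening of the tangent cone, which lies in $(0,\pi]$.

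**Theorem D.** *Let $\Omega$ be a bounded convex plane domain.*

1. *If $\Omega$ has an angle smaller than $2\pi/3$, then cutting off a small piece of that corner strictly decreases $J$. In particular, no pentagon minimizes $J$ among convex domains, even locally.*
2. *If $\Omega$ minimizes $J$ among convex domains, then all its angles are at least $2\pi/3$. Moreover, $\partial\Omega$ is polygonal, with at most countably many sides, and the sides can accumulate only at corners of angle exactly $2\pi/3$.*

We do not identify the minimizer, and we do not exclude accumulation at such borderline corners.

Finally, Theorem A needs both convexity and dimension two.

**Theorem E.**

1. *The infimum of $q_1L$ over smooth star-shaped plane domains is $0$.*
2. *Let $n\ge3$. A ball in $\mathbb R^n$ with a sufficiently small cap cut off has smaller $q_1$ than the ball with the same surface area. The same holds for volume, mean width, or any other intrinsic volume of positive degree. For $n\ge4$, the analogue of Theorem C also fails.*

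The main tool is a pointwise boundary inequality for the first eigenfunction (Proposition 1). It implies that $q_1L$ decreases along inverse curvature flow. Its proof is a maximum principle for a quotient built from Miranda's subharmonic function $|\nabla u|^2-u\Delta u$ [Mi]. Inverse mean curvature flow was used for the second order Steklov problem in [BFNT], where it is applied to a geometric functional that bounds the eigenvalue. The idea of deducing polygonality from second order optimality conditions is due to Lamboley, Novruzi and Pierre; see [LNP].

## 2. Preliminaries

Besides (2), we use the following known facts.

**(F1)** [Ku, BFG, RS] The infimum (1) is positive. It is attained by a function $u$ such that $u$ and $h:=-\Delta u$ are positive in the interior and $h$ is harmonic. If $M$ is smooth, then $u$ is smooth up to the boundary and $h=-q_1u_\nu$ on $\partial M$.

**(F2)** [BG, AG] On bounded convex domains, $q_1$ is continuous for Hausdorff convergence.

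**(F3)** [Gr, Theorem 3.2.1.2] On a bounded convex domain, $v\in H^1_0$ and $\Delta v\in L^2$ imply $v\in H^2$.

Throughout, $u$ and $h$ are as in (F1), and $q=q_1$. In the smooth case, Hopf's lemma gives $h>0$ on $\partial M$. Green's formula gives
$$\int_{\partial M}hg=q\int_Mhg\qquad\text{for every harmonic }g\in C^2(\overline M).\tag{3}$$
In particular, $h$ attains the infimum (2).

We write $D^+$ for the upper right Dini derivative. A continuous function with $D^+\le0$ on an interval is nonincreasing. If $D^+<0$ everywhere, it is strictly decreasing.

## 3. The boundary inequality

**Proposition 1.** *Let $M$ be a compact connected smooth surface with boundary, with $K\ge0$. Then*
$$2h_\nu+2\kappa h\le qh\qquad\text{on }\partial M.\tag{4}$$
*If $M$ is a plane domain other than a disc, the inequality is strict everywhere.*

*Proof.* Put
$$T=\nabla^2u+\tfrac h2\,\mathrm{Id},\qquad P=|\nabla u|^2+uh,\qquad S=P+|\nabla u|^2,\qquad Z=\frac P{h^2}.$$
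The functions $h$, $P$ and $S$ are smooth and positive up to the boundary. The tensor $T$ is symmetric and trace-free. Since the dimension is two,
$$|TX|^2=\tfrac12|T|^2|X|^2\quad\text{for every vector }X.\tag{5}$$
From $\Delta u=-h$, $\Delta h=0$ and Bochner's formula we get
$$\nabla P=2T\nabla u+u\nabla h,\qquad \Delta P=2|T|^2+2K|\nabla u|^2 .$$
Hence
$$\operatorname{div}(h^4\nabla Z)=h^2\Delta P-P\Delta(h^2)=2h^2|T|^2+2Kh^2|\nabla u|^2-2P|\nabla h|^2.\tag{6}$$

We now rewrite the last term. Since $h^2\nabla Z=\nabla P-2P\nabla h/h$ and $2P-uh=S$,
$$\frac Sh\nabla h=2T\nabla u-h^2\nabla Z.\tag{7}$$
Squaring and using (5) gives
$$2P|\nabla h|^2=\frac{4P|\nabla u|^2}{S^2}\,h^2|T|^2-\langle b,\nabla Z\rangle,\qquad b:=\frac{2Ph^4}{S^2}\left(4T\nabla u-h^2\nabla Z\right).$$
The vector field $b$ is smooth up to the boundary, and $4P|\nabla u|^2\le S^2$. So (6) yields
$$\operatorname{div}(h^4\nabla Z)-\langle b,\nabla Z\rangle\ \ge\ h^2|T|^2+2Kh^2|\nabla u|^2\ \ge\ 0.\tag{8}$$

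On $\partial M$ we have $P=u_\nu^2$ and $h=-qu_\nu$, so $Z$ equals the constant $q^{-2}$ there. By the strong maximum principle and Hopf's lemma, either $Z$ is constant or $Z_\nu>0$ on all of $\partial M$.

On the boundary, $u_{\nu\nu}=-h-\kappa u_\nu$. Therefore $P_\nu=2u_\nu u_{\nu\nu}+hu_\nu=(q-2\kappa)P$, and
$$\frac{Z_\nu}Z=q-2\kappa-\frac{2h_\nu}h .$$
This proves (4), with strict inequality unless $Z$ is constant.

If $Z$ is constant, then $T=0$ by (8), and $h$ is constant by (7). In the plane this forces $u=c-\frac h4|x-x_0|^2$, so $M$ is a disc. ∎

Integrating (4) and using $\int_{\partial M}h_\nu=0$ recovers the Payne–Wang–Xia bound
$$q_1\ge2\min\kappa.\tag{9}$$

**Proposition 2.** *Let $M_t$ be a smooth family of compact connected smooth domains in a surface with $K\ge0$. Suppose that $\partial M_t$ moves with outer normal velocity $V\ge0$. Then $q_1(M_t)$ is continuous in $t$, and*
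$$D^+\log q_1(M_t)\le-\frac{\int_{\partial M_t}\kappa Vh^2}{\int_{\partial M_t}h^2},\tag{10}$$
*where $h$ is associated with $M_t$. The inequality is strict if $V>0$ and $M_t$ is a plane domain other than a disc.*

*Proof.* Fix $t_0$. Choose a smooth family of diffeomorphisms $\Phi_t:M_{t_0}\to M_t$ with $\Phi_{t_0}=\mathrm{id}$. The pulled-back metrics depend smoothly on $t$. Continuity follows from (1) and the estimate $\|v\|_{H^2}\le C\|\Delta v\|_{L^2}$ on $H^2\cap H^1_0$.

Let $q$ and $h$ belong to $M_{t_0}$. Let $g_t$ be the harmonic function on $M_t$ with boundary values $h\circ\Phi_t^{-1}$. By elliptic regularity it is smooth in $(t,x)$, and its time derivative $\dot g$ at $t_0$ is harmonic.

Let $Q(t)$ be the quotient (2) of $g_t$. Then $q_1(M_t)\le Q(t)$, with equality at $t_0$. At $t_0$,
$$(\log Q)'\int_{\partial M}h^2=2\left(\int_{\partial M}h\dot g-q\int_Mh\dot g\right)+\int_{\partial M}\left(2hh_\nu+\kappa h^2-qh^2\right)V .$$
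The first term vanishes by (3). By Proposition 1, the second is at most $-\int_{\partial M}\kappa Vh^2$, with strict inequality in the stated case. ∎

Suppose that $\kappa>0$, and take $V=1/\kappa$. The right side of (10) is then $-1$, while $L'=\int\kappa V=L$. Thus
$$D^+\log\big(q_1(M_t)L(M_t)\big)\le0\qquad\text{when }V=1/\kappa,\tag{11}$$
with strict inequality for plane domains other than discs.

## 4. Proofs of Theorems A, B and C

We use standard properties of support functions [Sc]. The support function $p(\theta)$ of a bounded convex plane domain is such that $p+p''$ is a nonnegative measure of mass $L$. Conversely, a smooth periodic $p$ with $p+p''>0$ is the support function of a smooth convex domain, with $\kappa=1/(p+p'')$. For a family of such functions, the normal velocity is $\partial_tp$.

### Proof of Theorem A

Let $p_0=\sum_kc_ke^{ik\theta}$ be the support function of $\Omega$. For $t>0$ put
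$$p(t,\theta)=\sum_kc_ke^{(1-k^2)t}e^{ik\theta}.\tag{12}$$
The function $p+p_{\theta\theta}$ is $e^t$ times the heat evolution of the measure $p_0+p_0''$. It is therefore smooth and positive. So $p(t,\cdot)$ is the support function of a smooth convex domain $\Omega_t$. These domains move with velocity $\partial_tp=p+p_{\theta\theta}=1/\kappa$.

As $t\to0$, we have $\Omega_t\to\Omega$. As $t\to\infty$, the domains $e^{-t}\Omega_t$ converge to a disc. By (F2), $q_1(\Omega_t)L(\Omega_t)$ tends to $q_1(\Omega)L(\Omega)$ and to $4\pi$, respectively.

If $\Omega$ is not a disc, then $c_k\ne0$ for some $|k|\ge2$, so no $\Omega_t$ is a disc. By (11), $q_1(\Omega_t)L(\Omega_t)$ is then strictly decreasing. Hence $q_1(\Omega)L(\Omega)>4\pi$. Discs give equality. ∎

### Proof of Theorem C

The support functions of $\Omega$ and $\Omega'$ satisfy $p_0\le p_1$. The smoothing (12) preserves this inequality. By (F2), we may therefore assume that both are smooth with $p_j+p_j''>0$.

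The convex domains with support functions $(1-t)p_0+tp_1$ move with velocity $p_1-p_0\ge0$. By (10), $q_1$ is nonincreasing along this family. ∎

### Proof of Theorem B

Put $\Theta=\int_{\partial M}\kappa\,ds$. If $\Theta=0$, the inequality holds strictly. Assume $\Theta>0$. By Gauss–Bonnet, $M$ is a topological disc.

**Step 1: $M$ is flat near $\partial M$ and $\kappa>0$.** Parametrize $\partial M$ by $\theta=\int\kappa\,ds\in\mathbb R/\Theta\mathbb Z$. On the cylinder $\mathcal C=[0,\infty)\times\mathbb R/\Theta\mathbb Z$, solve
$$\rho_t=\rho_{\theta\theta}+\rho,\qquad\rho(0,\cdot)=1/\kappa.$$
Then $\rho>0$ and $\int\rho\,d\theta=e^tL$. Also $e^{-t}\rho\to L/\Theta$ uniformly as $t\to\infty$.

The equation for $\rho$ says that the locally defined complex one-form
$$\xi=e^{i\theta}\big((\rho+i\rho_\theta)\,dt+i\rho\,d\theta\big)$$
is closed. The metric $|\xi|^2$ is well defined on $\mathcal C$. It is flat, because local primitives of $\xi$ are local isometries to $\mathbb C$. The curves $t=\text{const}$ have length element $\rho\,d\theta$, curvature $1/\rho$ and normal velocity $\rho$.

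Glue $\mathcal C$ to $M$. In Fermi coordinates along the seam, the metric is $dr^2+(1+r\kappa(s))^2ds^2$ on both sides. So the resulting surface is smooth, and it has $K\ge0$. Apply (11) and (9) to $M_\tau=M\cup\{t\le\tau\}$:
$$q_1(M)L\ \ge\ q_1(M_\tau)\,e^\tau L\ \ge\ \frac{2L}{\max_\theta e^{-\tau}\rho(\tau,\theta)} .$$
The right side tends to $2\Theta$ as $\tau\to\infty$.

**Step 2: the general case.** By uniformization, the metric is $e^{2\varphi}|dz|^2$ on the closed unit disc $\overline{\mathbb D}$, with $\varphi$ smooth. Write $\mathbb T=\partial\mathbb D$. In Euclidean terms, the hypotheses read
$$\Delta\varphi\le0\ \text{ in }\mathbb D,\qquad 1+\varphi_r\ge0\ \text{ on }\mathbb T,$$
and $\Theta=\int_{\mathbb T}(1+\varphi_r)$. Formula (2) becomes
$$q_1=\inf_{\Delta g=0}\frac{\int_{\mathbb T}g^2e^\varphi}{\int_{\mathbb D}g^2e^{2\varphi}}.\tag{13}$$
So $q_1$, $L$ and $\Theta$ are continuous under $C^1$ convergence of $\varphi$.

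Choose $\chi_j\in C_c^\infty(\mathbb D)$ with $0\le\chi_j\uparrow1$. Solve $\Delta\varphi_j=\chi_j\Delta\varphi$ with $\varphi_j=\varphi$ on $\mathbb T$. Then $\varphi_j\to\varphi$ in $C^1$, by $W^{2,p}$ estimates. Also $\varphi_j\le\varphi$, so $\partial_r\varphi_j\ge\varphi_r\ge-1$ on $\mathbb T$. The metric with conformal exponent $(1-1/j)\varphi_j$ therefore satisfies the hypotheses of Step 1. Letting $j\to\infty$ proves the inequality.

**Step 3: equality.** Suppose that equality holds and $K\not\equiv0$. Add to $\varphi$ a small nonnegative bump function supported in the interior of $\{K>0\}$. This preserves the hypotheses, as well as $L$ and $\Theta$. Testing (13) with $h$ shows that it strictly decreases $q_1$, which contradicts Step 2.

Hence $\varphi$ is harmonic, and $\varphi=\log|f'|$ with $f$ holomorphic. The boundary condition and the maximum principle give $\operatorname{Re}(1+zf''/f')>0$ in $\mathbb D$. By the classical convexity criterion [Po, Chapter 3], $f$ is univalent with convex image. So $M$ is isometric to a convex plane domain, which is a disc by Theorem A. ∎

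## 5. The area constraint: proof of Theorem D

In this section $\Omega$ is an arbitrary bounded convex plane domain. Put $k=-u_\nu$, and let $\omega_y$ be the harmonic measure at $y\in\Omega$.

### 5.1. The eigenfunction on a nonsmooth domain

For $v\in H^2\cap H_0^1$, Green's formula gives an identity of measures on $\partial\Omega$:
$$-v_\nu\,ds=\int_\Omega\omega_y\,(-\Delta v)(y)\,dy.\tag{14}$$
The Euler–Lagrange equation of (1) is $\int_\Omega\Delta u\,\Delta v=q\int_{\partial\Omega}u_\nu v_\nu$. In it, $\Delta v\in L^2$ is arbitrary, by (F3). Together with (14) this gives
$$\int_Ek\,ds=\int_\Omega\omega_y(E)\,h(y)\,dy\quad(E\subset\partial\Omega),\qquad h(y)=q\int_{\partial\Omega}k\,d\omega_y.\tag{15}$$

The angle under which a boundary arc is seen from $y$ is a positive harmonic function of $y$. By convexity, its boundary values on the arc are at least $\pi$. The maximum principle then gives
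$$d\omega_y(x)\le\frac{ds(x)}{\pi|x-y|}.\tag{16}$$

It follows that *$h$ and $k$ are bounded*. Indeed, $k\in L^4(\partial\Omega)$ by the trace theorem. Then $h\in L^4(\Omega)$ by (15), (16) and Jensen's inequality. Next, $0\le k(x)\le\frac1\pi\int_\Omega h(y)|x-y|^{-1}dy$, which is bounded by Hölder's inequality. Finally, $h\le q\|k\|_\infty$.

By Fatou's theorem, $h$ has nontangential limit $qk$ almost everywhere. With these boundary values, $\int_{\partial\Omega}h^2=q\int_\Omega h^2$.

### 5.2. Cutting a corner

Suppose that $0\in\partial\Omega$ has angle $\alpha<2\pi/3$. Rotate so that $\Omega\subset\{|\arg z|<\alpha/2\}$. Choose $\lambda\in(3/2,2)$ with $\lambda\alpha<\pi$. For $|\sigma|\le\lambda$, the harmonic function $\operatorname{Re}z^\sigma$ is then comparable to $|z|^\sigma$ on $\Omega$.

Let $r\le\operatorname{diam}\Omega$, and let $E\subset\partial\Omega\cap\{|x|\le r\}$ be a Borel set. By (16), $\omega_y(E)\le|E|/(\pi r)$ when $|y|=2r$. Comparison with $\operatorname{Re}z^{-\lambda}$ gives
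$$\omega_y(E)\le C|E|\,r^{\lambda-1}|y|^{-\lambda}\qquad\text{for }|y|\ge2r.$$
By (16) again, the integral of $\omega_y(E)$ over $\Omega\cap\{|y|<2r\}$ is at most $C|E|r$.

Since $\lambda<2$ and $h$ is bounded, (15) yields $\int_Ek\,ds\le C|E|r^{\lambda-1}$. Thus $k(x)\le C|x|^{\lambda-1}$ almost everywhere. Comparison with $\operatorname{Re}z^{\lambda-1}$ in the second formula of (15) gives
$$h(y)\le C|y|^{\lambda-1}.\tag{17}$$

Let $\Omega_\varepsilon=\Omega\cap\{\operatorname{Re}z>\varepsilon\}$. The removed part lies in $\{|z|\le2\varepsilon\}$. By convexity, its area is at least $c\varepsilon^2$.

We may use $h$ as a test function in (2) for $\Omega_\varepsilon$. To justify this, compose $h$ with contractions towards an interior point and pass to the limit by dominated convergence. By (17),
$$q_1(\Omega_\varepsilon)\le\frac{q\int_\Omega h^2+C\varepsilon^{2\lambda-1}}{\int_\Omega h^2-C\varepsilon^{2\lambda}}\le q+C'\varepsilon^{2\lambda-1}.$$
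Since $2\lambda-1>2$, we get $J(\Omega_\varepsilon)<J(\Omega)$ for small $\varepsilon$. Every convex pentagon has an angle at most $3\pi/5$. This proves part 1. ∎

### 5.3. Minimizers are polygonal

Let $f:\mathbb D\to\Omega$ be conformal. We use the Schwarz–Christoffel representation of convex maps [Po, Chapter 3]. There is a probability measure $m$ on $\mathbb T$ such that
$$\log|f'(z)|=\log|f'(0)|-2\int_{\mathbb T}\log|\zeta-z|\,dm(\zeta).\tag{18}$$
The angle at $f(\zeta)$ is $\pi-2\pi m(\{\zeta\})$, and arcs of zero mass are mapped to segments. Conversely, every probability measure defines through (18) a conformal map onto a convex domain.

Given $\zeta_0\in\mathbb T$ and $\delta>0$, let $I'=\mathbb T\cap\overline B(\zeta_0,4\delta)$ and $\beta=2m(I')$. Jensen's inequality in (18) gives
$$|f'(z)|\le C+C\int_{I'}|\zeta-z|^{-\beta}\,dm(\zeta)\qquad\text{for }z\in\overline{\mathbb D}\cap B(\zeta_0,3\delta).\tag{19}$$
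All angles are positive, so $\beta<1$ for small $\delta$. By compactness, $f'\in L^{1+\gamma}(\mathbb T)$ and $f'\in L^{2+\gamma}(\mathbb D)$ for some $\gamma>0$.

Now let $\Omega$ minimize $J$ among convex domains, and let the angle at $f(\zeta_0)$ exceed $2\pi/3$. Choose $\delta$ so small that $\beta<1/3$, and put $I=\mathbb T\cap\overline B(\zeta_0,\delta)$. We will show that $m|_I$ has finite support. Then $\partial\Omega$ is a finite union of segments near $f(\zeta_0)$. Together with part 1 this proves part 2, since at most six points have angle $2\pi/3$.

**Step 1: perturbations.** Let $\psi\in L^\infty(m)$ vanish outside $I$ and satisfy $\int\psi\,dm=0$. Put
$$w(z)=2\int\psi(\zeta)\log\frac2{|\zeta-z|}\,dm(\zeta).$$
For small $|t|$, the probability measure $(1+t\psi)m$ defines a conformal map $f_t$ onto a convex domain $\Omega_t$, with $|f_t'|=|f'|e^{tw}$. By (18),
$$|w|\le\|\psi\|_\infty\log\big(4|f'|/|f'(0)|\big)\quad\text{on }\overline{\mathbb D}.$$
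Recall that $f'$ has higher integrability and that $h$ and $k$ are bounded. All integrals below are therefore finite and smooth in $t$ near $0$. In particular $\Omega_t$ has finite area, so it is bounded.

Let $u_t=u\circ f\circ f_t^{-1}\in H^1_0(\Omega_t)$. Then $(-\Delta u_t)\circ f_t=(h\circ f)e^{-2tw}$, so $u_t\in H^2(\Omega_t)$ by (F3). By (14) and the conformal invariance of harmonic measure,
$$\big((-\partial_\nu u_t)\circ f_t\big)\,|f_t'|=(k\circ f)\,|f'|=\int_{\mathbb D}\frac{1-|z|^2}{2\pi|\zeta-z|^2}\,(h\circ f)\,|f'|^2\,dA\ \ge\ c>0\tag{20}$$
at almost every $\zeta\in\mathbb T$.

Let $\mu_1,\mu_2,\mu_3$ be the probability measures proportional, respectively, to
$$(h\circ f)^2|f'|^2\,dA\ \text{ on }\mathbb D,\qquad(k\circ f)^2|f'|\,d\theta\ \text{ on }\mathbb T,\qquad|f'|^2\,dA\ \text{ on }\mathbb D.$$
Testing (1) with $u_t$ and using minimality, we get
$$0\le\log\frac{J(\Omega_t)}{J(\Omega)}\le2\log\int e^{-2tw}d\mu_1-2\log\int e^{-tw}d\mu_2+\log\int e^{2tw}d\mu_3 .$$
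The right side vanishes at $t=0$, so its second derivative there is nonnegative:
$$\operatorname{Var}_{\mu_2}w\le4\operatorname{Var}_{\mu_1}w+2\operatorname{Var}_{\mu_3}w .$$

Let $\mathcal W$ be the vector space of all the functions $v=w-\int w\,d\mu_2$. We have $\mu_1\le C\mu_3$, and (20) gives $\mu_2\ge c|f'|^{-1}d\theta$. Therefore
$$\|v\|_*^2:=\int_{\mathbb T}\frac{v^2}{|f'|}\,d\theta\ \le\ C\int_{\mathbb D}v^2\,d\mu_3\qquad\text{for all }v\in\mathcal W.\tag{21}$$

**Step 2: the unit ball of $(\mathcal W,\|\cdot\|_*)$ is precompact in $L^2(\mu_3)$.** Let $\|v\|_*\le1$, and write $\mathcal P$ for the Poisson integral. We have $v=\mathcal P[v]$, so Cauchy–Schwarz gives
$$v^2\le\mathcal P\big[v^2/|f'|\big]\cdot\mathcal P\big[|f'|\big].$$

On $\mathbb D\cap B(\zeta_0,2\delta)$, both $|f'|$ and $\mathcal P[|f'|]$ are at most $C(1-|z|)^{-\beta}$. The first bound is immediate from (19). The second follows from (19) and $f'\in L^1(\mathbb T)$, because $|\zeta-z|^{-\beta}$ is comparable to the positive harmonic function $\operatorname{Re}(1-\bar\zeta z)^{-\beta}$.

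Let $U_\varepsilon=B(\zeta_0,2\delta)\cap\{|z|>1-\varepsilon\}$. Integrating in polar coordinates, we obtain
$$\int_{\mathbb D\cap U_\varepsilon}v^2\,d\mu_3\le C\int_{1-\varepsilon}^1(1-r)^{-3\beta}\,dr\le C'\varepsilon^{1-3\beta}.$$
This tends to $0$ with $\varepsilon$, uniformly in $v$.

On the other hand, $v$ is harmonic in $\mathbb C\setminus I$, and $v(1/\bar z)=v(z)$. Also $\|v\|_{L^1(\mathbb T)}\le L^{1/2}$. So the functions $v$ are bounded in $L^1_{\rm loc}(\mathbb C)$, and they form a normal family in $\mathbb C\setminus I$. The set $\overline{\mathbb D}\setminus U_\varepsilon$ is a compact subset of $\mathbb C\setminus I$. This proves Step 2.

By (21) and Step 2, the unit ball of $(\mathcal W,\|\cdot\|_*)$ is totally bounded. Hence $\mathcal W$ is finite-dimensional. The map $\psi\mapsto v$ is injective, because $\Delta v=-4\pi\psi m$ in $\mathbb C$. So $L^\infty(m|_I)$ is finite-dimensional, and $m|_I$ has finite support. ∎

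## 6. Proof of Theorem E

### Star-shaped domains

For $0<r<1$ and $N\ge1$, the map $f(z)=z+rz^{N+1}/(N+1)$ sends $\mathbb D$ conformally onto a smooth star-shaped domain. This follows from the classical criterion $\sum_{j\ge2}j|a_j|<1$ on the Taylor coefficients. The perimeter is at most $4\pi$. Testing (1) with $v\circ f=1-|z|^2$ gives
$$q_1\le\frac{4\int_{\mathbb D}|1+rz^N|^{-2}\,dA}{\int_0^{2\pi}|1+re^{i\theta}|^{-1}\,d\theta}.$$
As $N\to\infty$, the numerator tends to $4\pi$. The denominator does not depend on $N$, and tends to infinity as $r\to1$. This proves part 1.

### Higher dimensions

Let $B$ be the unit ball in $\mathbb R^n$, and let $\Omega_\varepsilon=B\cap\{x_n<\sqrt{1-\varepsilon^2}\}$. On $\mathbb R^{n-1}$ put $a(y)=\frac12(1-|y|^2)_+$. Integration by parts gives $\int|\nabla a|^2=(n-1)\int a$. We claim that
$$\limsup_{\varepsilon\to0}\frac{q_1(\Omega_\varepsilon)-n}{\varepsilon^{n+1}}\le\frac{3-n}{2|B|}\int a.\tag{22}$$

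Let $\Lambda=\sqrt{-\Delta}$ on $\mathbb R^{n-1}$. Take a real function $\eta$ with $\hat\eta\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$. Then $G(y,s)=(e^{s\Lambda}\eta)(y)$ is harmonic on $\mathbb R^n$ and rapidly decreasing in $\{s\le0\}$. We test (2) with $g=1+v$, where
$$v(x)=\varepsilon\,G\big((x-e_n)/\varepsilon\big).$$

Write $\mathcal N(\Omega,F)=\int_{\partial\Omega}F-n\int_\Omega F$. By the mean value property, $\mathcal N(B,1+2v)=0$. So $\mathcal N(\Omega_\varepsilon,1+2v)$ is the sum of three terms:

* the integral of $1+2v$ over the flat face;
* minus its integral over the spherical cap;
* $n$ times its integral over the removed solid.

Use the horizontal coordinate $\varepsilon y$, with $|y|<1$. The cap lies above the face by $\varepsilon^2a(y)+O(\varepsilon^4)$. Its area element is $\varepsilon^{n-1}\big(1+\frac12\varepsilon^2|\nabla a|^2+O(\varepsilon^4)\big)dy$. Hence
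$$\mathcal N(\Omega_\varepsilon,1+2v)=\varepsilon^{n+1}\int\left(-2a\Lambda\eta-\tfrac12|\nabla a|^2+na\right)dy+O(\varepsilon^{n+2}).$$

The convex hypersurfaces $(\partial\Omega_\varepsilon-e_n)/\varepsilon$ lie in $\{s\le0\}$ and converge locally to $\{s=0\}$. Their area in a ball of radius $R$ is at most $CR^{n-1}$. The decay of $G$ therefore gives
$$\mathcal N(\Omega_\varepsilon,v^2)\le\int_{\partial\Omega_\varepsilon}v^2=\varepsilon^{n+1}\left(\int\eta^2+o(1)\right).$$

Now $q_1(\Omega_\varepsilon)-n\le\mathcal N(\Omega_\varepsilon,g^2)/\int_{\Omega_\varepsilon}g^2$, and the denominator tends to $|B|$. So the left side of (22) is at most
$$\frac1{|B|}\int\left(\eta^2-2\eta\Lambda a-\tfrac12|\nabla a|^2+na\right).$$
Let $\eta\to\Lambda a$ in $L^2$. Since $\|\Lambda a\|_2=\|\nabla a\|_2$, the integral tends to $\big(n-\frac32(n-1)\big)\int a$. This proves (22).

For $n\ge4$, (22) gives $q_1(\Omega_\varepsilon)<q_1(B)$ for small $\varepsilon$, although $\Omega_\varepsilon\subset B$. So monotonicity fails.

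For $n\ge3$, it gives $q_1(\Omega_\varepsilon)\le n+o(\varepsilon^{n+1})$. In directions within angle $\varepsilon/2$ of $e_n$, the support function of $\Omega_\varepsilon$ is at most $\cos(\varepsilon/2)$. Hence half the mean width, $R_1$, is at most $1-c\varepsilon^{n+1}$. It follows that $q_1(\Omega_\varepsilon)<n/R_1$ for small $\varepsilon$.

Let $R_j$ be the radius of the ball with the same $j$-th intrinsic volume as $\Omega_\varepsilon$, for $1\le j\le n$. The Alexandrov–Fenchel inequalities [Sc] give $R_j\le R_1$. Thus $q_1(\Omega_\varepsilon)<n/R_j$, which is the eigenvalue of that ball. ∎

## References

[AG] P. R. S. Antunes, F. Gazzola, *Convex shape optimization for the least biharmonic Steklov eigenvalue*, ESAIM Control Optim. Calc. Var. 19 (2013), 385–403.

[BFG] D. Bucur, A. Ferrero, F. Gazzola, *On the first eigenvalue of a fourth order Steklov problem*, Calc. Var. Partial Differential Equations 35 (2009), 103–131.

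[BFNT] D. Bucur, V. Ferone, C. Nitsch, C. Trombetti, *Weinstock inequality in higher dimensions*, J. Differential Geom. 118 (2021), 1–21.

[BG] D. Bucur, F. Gazzola, *The first biharmonic Steklov eigenvalue: positivity preserving and shape optimization*, Milan J. Math. 79 (2011), 247–258.

[FGW] A. Ferrero, F. Gazzola, T. Weth, *On a fourth order Steklov eigenvalue problem*, Analysis 25 (2005), 315–332.

[Fi] G. Fichera, *Su un principio di dualità per talune formole di maggiorazione relative alle equazioni differenziali*, Atti Accad. Naz. Lincei (8) 19 (1955), 411–418.

[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[Ku] J. R. Kuttler, *Remarks on a Stekloff eigenvalue problem*, SIAM J. Numer. Anal. 9 (1972), 1–5.

[La] M. Laskawy, *Optimality conditions of the first eigenvalue of a fourth order Steklov problem*, Commun. Pure Appl. Anal. 16 (2017).

[LNP] J. Lamboley, A. Novruzi, M. Pierre, *Polygons as maximizers of Dirichlet energy or first eigenvalue of Dirichlet-Laplacian among convex planar domains*, arXiv:2109.10669.

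[Mi] C. Miranda, *Formule di maggiorazione e teorema di esistenza per le funzioni biarmoniche di due variabili*, Giorn. Mat. Battaglini 78 (1948), 97–118.

[Pa] L. E. Payne, *Some isoperimetric inequalities for harmonic functions*, SIAM J. Math. Anal. 1 (1970), 354–359.

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RS] S. Raulot, A. Savo, *Sharp bounds for the first eigenvalue of a fourth-order Steklov problem*, J. Geom. Anal. 25 (2015), 1602–1619.

[Sc] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[WX] Q. Wang, C. Xia, *Sharp bounds for the first non-zero Stekloff eigenvalues*, J. Funct. Anal. 257 (2009), 2635–2644.

[XYY] C. Xiong, J. Yang, J. Yu, *On shape optimization for fourth order Steklov eigenvalue problems*, arXiv:2410.20805.
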